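\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\allowdisplaybreaks
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\C{\mathbb C}\def\K{\mathbb K}\def\HH{\mathbb H}
\def\s{\mathbf s}\def\m{\mathbf m}\def\h{\mathbf h}\def\bb{\mathbf b}
\def\tb{\mathbf t}\def\Nb{\mathbf N}\def\thb{\boldsymbol\theta}
\def\B{\mathcal B}\def\ii{\mathrm i}\def\ee{\mathbf e}
\newcommand{\pf}[1]{\par\noindent{\bf Proof of #1:} }
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ {\bf #1} }

\begin{document}
\title{The exact range of the Bernoulli formula for generalized Euler--Zagier multiple zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
{\it\small Essouabri and Matsumoto expressed the directional limits of generalized Euler--Zagier multiple zeta-functions at non-positive integers through Bernoulli numbers, for parameters in an open half-plane. We allow the closed half-plane, so that the coefficients may have opposite signs, and determine in every depth exactly when their formula holds. It holds if and only if the denominators stay away from zero and no negative ratio of two coefficients is an exponentially Liouville number. We also determine when the meromorphic continuation exists. The only further cases come from real quadratic fields, and in each of them the formula fails.}

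\medskip
\noindent{\small\bf Mathematics Subject Classifications: Primary 11M32; Secondary 11M41, 11J70.}

\section{Introduction and statement of the results}

We write $\N_0$ for the set of non-negative integers, $\|\alpha\|$ for the distance from $\alpha\in\R$ to $\Z$, and $\ee(x)=e^{2\pi\ii x}$, $\sigma_j=\Re s_j$.

Fix a closed half-plane $\HH\subset\C$ whose boundary passes through $0$, and a continuous logarithm on $\HH\setminus\{0\}$. Let $\gamma_1,\dots,\gamma_n\in\HH\setminus\{0\}$ and $b_1,\dots,b_n\in\HH$. The generalized Euler--Zagier multiple zeta-function is
\begin{equation}\label{def}
\zeta_n(\s)=\sum_{\m\in\N_0^n}\prod_{j=1}^n x_j^{-s_j},\qquad
x_j=y_j+b_j,\quad y_j=\gamma_1m_1+\dots+\gamma_jm_j .
\end{equation}
We always suppose that this makes sense: no $x_j$ vanishes, and the series converges absolutely at some point with all $\sigma_j>0$.

Limits of $\zeta_n$ at non-positive integer points usually depend on the direction of approach. Their study goes back to Akiyama, Egami and Tanigawa \cite{AET}, and Komori \cite{Ko} proved the existence of directional limits. When all $\gamma_j$ and $b_j$ lie in the {\it open} right half-plane, Essouabri and Matsumoto \cite[Theorem 1]{EM} gave a closed formula
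\begin{equation}\label{formula}
\lim_{t\to0}\zeta_n(-\Nb+t\thb)=\B_n(\Nb,\thb)\qquad(\Nb\in\N_0^n),
\end{equation}
valid if $\theta_j+\dots+\theta_n\ne0$ for all $j$. (Our $b_j$ is their $b_j+\gamma_1$.) In the style of Onozuka \cite{On} and Murahara--Onozuka \cite{MO}, the right-hand side can be written with Bernoulli polynomials as
\begin{equation}\label{B}
\B_n(\Nb,\thb)=\sum_{\substack{\mathbf k\in\N_0^n\\|\mathbf k|=|\Nb|+n}}
\prod_{j=1}^n\frac{(-1)^{k_j}\gamma_j^{k_j-1}}{k_j!}B_{k_j}\Big(\frac{b_j-b_{j-1}}{\gamma_j}\Big)
\cdot\lim_{t\to0}\prod_{j=1}^n(S_j+K_{j+1})_{k_j-1}.
\end{equation}
Here $b_0=0$, $|\mathbf k|=\sum k_j$, $K_j=\sum_{i\ge j}(k_i-1)$, $(x)_k=\Gamma(x+k)/\Gamma(x)$, and $S_j=s_j+\dots+s_n$ is taken at $\s=-\Nb+t\thb$. We regard $\B_n$ as a rational function of $\thb$ and the parameters. Its only possible poles in $\thb$ are the hyperplanes $\theta_j+\dots+\theta_n=0$ with $j<n$.

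Later work treats twists \cite{MO,EMR}, polynomial denominators \cite{EM2}, and other systems of linear forms together with derivatives \cite{Ru,AO}. To our knowledge, none of it allows two coefficients of a linear denominator to have a negative ratio. This is the new case that the closed half-plane brings in, and it includes real coefficients of arbitrary signs. The closed half-plane is also a natural limit: if the $\gamma_j$ lie in no such half-plane, the values of $x_n$ surround the origin and \eqref{def} depends on the choice of a cut.

We need a few definitions.
\begin{enumerate}
\item A pair $p<q$ is {\it opposite} if its {\it ratio} $\gamma_p/\gamma_q$ is negative. Then $\gamma_p,\gamma_q\in\partial\HH$.
\item An index $j$ is {\it critical} if $\inf_{\m}|x_j|=0$. This happens exactly when $b_j\in\partial\HH$ and some opposite pair $p<q\le j$ has irrational ratio. Indeed, such a pair generates a dense subsemigroup of $\partial\HH$. Without such a pair, the $\gamma_i\in\partial\HH$ with $i\le j$ have one direction or are commensurable, and generate a closed discrete semigroup.
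\item An irrational $\alpha$ is {\it exponentially Liouville} if $\|k\alpha\|<e^{-ck}$ for some $c>0$ and infinitely many $k\ge1$. These numbers form a set of Hausdorff dimension $0$, stable under inversion and multiplication by $\Q^\times$.
\item {\it Generic} directions are those outside a finite union of hyperplanes.
\end{enumerate}
Consider the following two conditions.
\begin{itemize}
\item[(L)] No opposite pair has an exponentially Liouville ratio.
\item[(Q)] For each critical $j$ there are a real quadratic field $\K$ and $c\in\C^\times$ such that $c\K$ contains $b_j$ and every $\gamma_i\in\partial\HH$ with $i\le j$.
\end{itemize}

\begin{theorem}\label{T1}
The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\zeta_n$ continues meromorphically to $\C^n$, and for every $\Nb\in\N_0^n$ the formula \eqref{formula} holds for generic $\thb$.
\item[\rm(b)] No index is critical, and {\rm(L)} holds.
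\end{itemize}
In this case \eqref{formula} holds for every $\thb$ such that the line $-\Nb+\C\thb$ is not contained in the polar set.
\end{theorem}

\begin{theorem}\label{T2}
The function $\zeta_n$ continues meromorphically to $\C^n$ if and only if {\rm(L)} and {\rm(Q)} hold. Its polar set is then a locally finite union of hyperplanes.
\end{theorem}

In the open half-plane, (b) is automatic and the poles lie on hyperplanes $S_j\in\Z$. Thus Theorem \ref{T1} contains the theorem of \cite{EM}. For real parameters the results read as follows.

\begin{coro}
Let all $\gamma_j$ and $b_j$ be real. Then {\rm(a)} holds if and only if the $\gamma_j$ have one sign or are commensurable. Otherwise let $j_0$ be the first critical index. Then $\zeta_n$ continues meromorphically to $\C^n$ if and only if all $\gamma_j/\gamma_1$, and all $b_j/\gamma_1$ with $j\ge j_0$, lie in one real quadratic field.
\end{coro}

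In the quadratic case we prove that \eqref{formula} fails, but we do not give a general substitute for it. Here is an example. For $\zeta_2(\s)=\sum_{m\ge1,\,l\ge0}(m\sqrt2)^{-s_1}(m\sqrt2-l)^{-s_2}$, with arguments in $\{0,\pi\}$, we shall find
\begin{equation}\label{example}
\lim_{t\to0}\zeta_2(-1+t\theta_1,-1+t\theta_2)=\B_2((1,1),\thb)+\frac{\pi\ii}{24\log(3+2\sqrt2)}\cdot\frac{\theta_2}{\theta_1-\theta_2}.
\end{equation}

For sufficiency we cut the Mellin integral of $\zeta_n$ into small boxes, and handle critical indices by the units of $\K$. The use of units is Hecke's idea \cite{He}, and the sectors are Hepp's \cite{Hepp}. A one-variable relative of the non-critical case was treated by Knill and Lesieutre \cite{KL}. For necessity we extract from $\zeta_n$ a double Dirichlet series attached to one opposite pair. Its analysis uses lacunarity, as in Hardy and Littlewood \cite{HL}, and limits of translates, as in Agmon \cite{Ag} and Breuer--Simon \cite{BS}.

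\section{Preliminary lemmas}

Both theorems are unchanged if all parameters are conjugated or multiplied by one non-zero constant. We may therefore choose $\HH$ as is convenient.

Our standing assumption bounds the terms of \eqref{def} at a point with all $\sigma_j>0$, so $|x_j|\gg(1+|\m|)^{-A}$ for some $A$. Since $x_j$ involves only $m_1,\dots,m_j$, and $|x_j|\le1$ forces $m_j\ll1+m_1+\dots+m_{j-1}$, we get
\begin{equation}\label{conv}
\sum_{m_j\ge0}|x_j|^{-\sigma}(1+m_1+\dots+m_j)^{C}\ll(1+m_1+\dots+m_{j-1})^{C+A\sigma}\qquad(\sigma>C+1\ge1).
\end{equation}
Hence \eqref{def} converges absolutely if $\sigma_n>1$ and each $\sigma_j$ is large in terms of the later ones.

Let $H(y)=\sum_{m\ge0}(y+b_n+\gamma_nm)^{-s_n}$, continued in $s_n$. Its only pole is at $s_n=1$, with residue $1/\gamma_n$, and its value at $s_n=-N$ is
\[
H_N(y)=-\gamma_n^NB_{N+1}\big((y+b_n)/\gamma_n\big)/(N+1).
\]
By Euler--Maclaurin summation, $(s_n-1)H(y_{n-1})$ has polynomial growth in $\m$, locally uniformly in $s_n$. So for bounded $s_n$ and suitably large $\sigma_{n-1},\dots,\sigma_1$,
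\begin{equation}\label{hurwitz}
\zeta_n(\s)=\sum_{m_1,\dots,m_{n-1}}H(y_{n-1})\prod_{j<n}x_j^{-s_j}.
\end{equation}
In particular, if $\zeta_n$ is meromorphic on $\C^n$, then no hyperplane $s_n=-N$ is polar, and $\zeta_{n-1}=\gamma_n\operatorname{Res}_{s_n=1}\zeta_n$ is meromorphic on $\C^{n-1}$.

A function has {\it linear poles} if locally it becomes holomorphic after multiplication by a product of affine-linear functions. Linear functionals depending on $\s$ form a {\it meromorphic family} if locally this product can be chosen independently of the test function, and the resulting holomorphic function is bounded by a continuous seminorm of the test function. Tensor products of meromorphic families of distributions are meromorphic families.

\begin{lemma}\label{lines}
Let $F$ have linear poles and be bounded near $\s^0$ along generic lines through $\s^0$. There is a rational function $R$ such that $F(\s^0+t\thb)\to R(\thb)$ whenever the line is not contained in the polar set.
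\end{lemma}
\pf{Lemma \ref{lines}}
Write $F=h/(\ell_1\cdots\ell_d)$, where the $\ell_i$ are linear forms in $\s-\s^0$ defining polar hyperplanes. By hypothesis $h$ has no Taylor terms of degree below $d$. Take $R=h_d/(\ell_1\cdots\ell_d)$, where $h_d$ is the part of degree $d$.\qed

\medskip
For $\tb\in[0,\infty)^r$ put $T_j=t_j+\dots+t_r$. Let $\chi_s(t)=t_+^{s-1}/\Gamma(s)$, an entire family of distributions.

\begin{lemma}\label{chain}
The function $E_r(\s)=\prod_{j=1}^r\chi_{s_j}(t_j)/T_j$ extends to a meromorphic family on the Schwartz functions of $[0,\infty)^r$, with poles only where some $S_j=s_j+\dots+s_r$ is an integer. If all $\theta_j+\dots+\theta_r\ne0$, then $\langle E_r(-\Nb+t\thb),\psi\rangle$ has a limit as $t\to0$. It depends only on the Taylor terms of $\psi$ at $0$ of degree $|\Nb|+r$, and such a term $\prod T_j^{k_j}$ contributes $\lim\prod(S_j+K_{j+1})_{k_j-1}$.
\end{lemma}
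\pf{Lemma \ref{chain}}
As in \cite{On,MO}, put $T_j=v_1\cdots v_j$. Then
\[
\langle E_r(\s),\psi\rangle=\int_0^\infty\frac{v_1^{S_1-r-1}}{\Gamma(s_r)}\int_{[0,1]^{r-1}}\psi\prod_{j=2}^rv_j^{S_j-r+j-2}\chi_{s_{j-1}}(1-v_j)\,d\mathbf v .
\]
The factor in $v_j$ has at most simple poles, at integers $S_j$. It also contains a reciprocal gamma function vanishing at $-\Nb$, so it has a limit along the line. For $j=1$ the limit is a multiple of the derivative of order $|\Nb|+r$ of the Dirac mass at $0$. For $\psi=e^{-T_1}\prod T_j^{k_j}$, beta integrals give the value $\prod\Gamma(S_j+K_j)/\Gamma(S_j+K_{j+1})$.\qed

\medskip
In the next lemma only, the parameters satisfy $\Re\gamma_j\ne0$ and $\Re b_j\ge1$. For $|\xi_j|\in\{0,1\}$ with $|\xi_1|=1$, put
\[
\Phi(\s;\xi)=\int_{[0,\infty)^r}\prod_{j=1}^r\frac{\chi_{s_j}(t_j)e^{-b_jt_j}}{1-\xi_je^{-\gamma_jT_j}}\,d\tb .
\]
For large $\sigma_j$ this equals $\sum_{\m}\prod\xi_j^{m_j}x_j^{-s_j}$, with the following ranges. If $\xi_j=0$, then $m_j=0$. Otherwise $m_j\ge0$ if $\Re\gamma_j>0$, while if $\Re\gamma_j<0$ we take $m_j\le-1$ and insert a factor $-1$. Write $S=s_1+\dots+s_r$ and $b^*=\max|b_j|$.

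\begin{lemma}\label{twist}
The following estimates are uniform in $\xi$, $\bb$ and $\Delta\in(0,1]$. They hold for $\s$ in a compact set, on which $C$ may depend.
\begin{enumerate}
\item $\Phi$ is meromorphic, with the possible poles of $E_r$. If $|1-\xi_j|\ge\Delta$ whenever $\xi_j\ne1$, then after these poles are cleared it is $O((b^*/\Delta)^C)$.
\item If $\xi_1\ne1$ and $\sigma_2,\dots,\sigma_r\ge2$, then $\Phi$ is holomorphic and $\Phi\ll (b^*)^C|1-\xi_1|^{-\max(0,\,r+1-\Re S)}$.
\item Suppose also that $\Re S\le-1$. Let $\rho\ne0$ be small, with $|\arg\rho|$ bounded away from $\pi$. Suppose that $\xi_j=e^{-\gamma_j\rho}$ on a set $J_1\ni1$, that $\xi_j=1$ on a set $J_0$, and that $|1-\xi_j|\ge\Delta$ outside $J=J_0\cup J_1$. If $J_0=\emptyset$ or $J_1=\{1\}$, then with $d=|J|$,
\[
\Phi=\frac{\rho^{S-d}}{\prod_{j\in J}\gamma_j\prod_{j\notin J}(1-\xi_j)}\left(\frac{\Gamma(d-S)}{Q(\s)}+O\big(|\rho|(b^*/\Delta)^C\big)\right),
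\]
where $Q$ is a product of affine-linear functions depending only on $J_0,J_1$.
\end{enumerate}
\end{lemma}
\pf{Lemma \ref{twist}}
For $T>0$ the function $f=(1-\xi e^{-\gamma T})^{-1}$ is $\ll\min(1,T+|1-\xi|)^{-1}$, and $f'=\gamma(f-f^2)$. Point 1 therefore follows from Lemma \ref{chain}.

For point 2, integrate by parts $M$ times in $t_1$, with $M$ large. This replaces $\chi_{s_1}$ by $\chi_{s_1+M}$, and among the $T_j$ only $T_1$ involves $t_1$. Since $t_j\le T_j\le T_1$, the result is
\[
\ll (b^*)^M\Big(1+\int_0^1T^{\Re S+M-r}(T+|1-\xi_1|)^{-M-1}dT\Big),
\]
which gives the bound.

In point 3 the integrand is $h(\tb)\prod\chi_{s_j}(t_j)\prod_{J_1}(T_j+\rho)^{-1}\prod_{J_0}T_j^{-1}$. The derivatives of $h$ up to order $M$ are $\ll(b^*/\Delta)^Ce^{-T_1/2}$, and $h(0)=(1+O(\rho))\prod_J\gamma_j^{-1}\prod_{j\notin J}(1-\xi_j)^{-1}$. Integrate by parts as before and use
\[
(-\partial_{t_1})^M\frac{h}{T_1+\rho}=\frac{M!\,h(0)}{(T_1+\rho)^{M+1}}+O\Big(\frac{(b^*/\Delta)^C}{(T_1+|\rho|)^M}\Big).
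\]
By homogeneity the error contributes $O(|\rho|^{\Re S-d+1}(b^*/\Delta)^C)$. If $J_0=\emptyset$, evaluate the main term by integrating over $t_1,t_2,\dots$ with $\int\chi_s(t)(t+a)^{-c}dt=a^{s-c}\Gamma(c-s)/\Gamma(c)$. If $J_1=\{1\}$, first combine $t_r,t_{r-1},\dots$ by $\chi_s*\chi_{s'}=\chi_{s+s'}$ and $\chi_s(T)/T=\chi_{s-1}(T)/(s-1)$. Both computations give $h(0)\rho^{S-d}\Gamma(d-S)/Q$.\qed

\begin{lemma}\label{nonzero}
Let $X_1,\dots,X_r$ be affine functions on $\N_0^r$, with values in $\HH$ and bounded away from $0$, where $X_j$ involves $m_j$ but no later variable. Let $a(\m)$ be a polynomial with periodic coefficients. If $\sum a(\m)\prod X_j^{-s_j}$ continues with linear poles and tends to $0$ along generic lines through every $-\Nb$, then $a=0$.
\end{lemma}
\pf{Lemma \ref{nonzero}}
We use induction, the case $r=0$ being trivial. Let $a_N(m_1,\dots,m_{r-1})$ be the value of $\sum_{m_r}a(\m)X_r^{-s}$ at $s=-N$. It is again a polynomial with periodic coefficients. As in \eqref{hurwitz}, the restriction of our function to $s_r=-N$ is $\sum a_N\prod_{j<r}X_j^{-s_j}$. Lemma \ref{lines} and the induction hypothesis give $a_N=0$ for all $N\ge0$.

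Now $(-1)^Na_N/N!$ is the coefficient of $T^N$ in the Laurent series at $0$ of the meromorphic function $\sum_{m_r}a(\m)e^{-TX_r}$. This function therefore equals its principal part at $0$. But if $\gamma$ is the coefficient of $m_r$ in $X_r$, translation by $2\pi\ii/\gamma$ multiplies it by a non-zero constant. Hence it is zero.\qed

\section{Two propositions on continuation}

In this section $\HH=\{\Re x\ge0\}$.

\begin{prop}\label{boxes}
Assume {\rm(L)} and fix $c>0$. Take as test functions the smooth $\psi$ on $[0,\infty)^n$ all of whose derivatives are $O(e^{-cT_1})$. Then
\[
I(\s;\psi)=\sum_{\m\in\N_0^n}\int\psi(\tb)\prod_{j=1}^n\chi_{s_j}(t_j)e^{-t_jy_j}\,d\tb
\]
extends to a meromorphic family on $\C^n$. Along a generic line through $-\Nb$ it has the same limit as $\langle E_n(\s),\psi^*\rangle$, where $\psi^*$ is any Schwartz function equal to $\psi\prod T_j/(1-e^{-\gamma_jT_j})$ near $0$.
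\end{prop}
\pf{Proposition \ref{boxes}}
For large $\sigma_j$, the function $\psi\prod\chi_{s_j}$ has as many integrable derivatives on $\R^n$ as we wish. Since $\sum t_jy_j=\sum\gamma_jm_jT_j$, the series converges absolutely, and it is the pairing of this function with $\prod f_j(T_j)$, where $f_j(T)=\sum_{m\ge0}e^{-\gamma_jmT}$. Away from its poles, $f_j=(1-e^{-\gamma_jT})^{-1}$. Poles $\omega>0$ occur only for $\gamma_j\in\ii\R$. Near such a pole $f_j$ is a smooth multiple of $(T-\omega\pm\ii0)^{-1}$, with a sign determined by that of $\gamma_j/\ii$.

For $R\in\N_0$, consider the non-zero distances between poles of $f_p$ and $f_q$ in $[0,R+2]$, where $p=q$ or the pair is opposite. Let $\Delta(R)$ be the minimum of these distances and $1$. By (L), $\rho:=\Delta(R)/(10n)=e^{-o(R)}$.

Split $\psi$ smoothly into parts supported in $|T_1-R|\le1$. Split each part into $e^{o(R)}$ pieces supported in boxes $|T_j-T_j^0|\le\rho$, where $T_1^0\ge\dots\ge T_n^0\ge T^0_{n+1}:=0$. Each derivative of a piece is $O(e^{-cR+o(R)})$.

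Fix a piece. Call $j$ {\it singular} if $f_j$ has a pole $\omega_j$ within $2\rho$ of $T_j^0$. Link $j$ to $j+1$ if $T_j^0-T_{j+1}^0\le3\rho$. The links divide $\{1,\dots,n+1\}$ into blocks. If $j$ is not linked to $j+1$, then $t_j\ge\rho$, and we absorb $\chi_{s_j}(t_j)$ into the test function. We absorb the other smooth factors likewise, at a cost of $e^{o(R)}$ in each seminorm.

In the block containing $n+1$ the only pole is $0$, so this block gives a distribution $E_r$. In any other block use as coordinates its last $T_j$, called $u$, and the $t_j$ of its links. There are two cases.

\step{No two singular indices of the block are opposite.}
Their factors form a product $\prod(u+c_j\pm\ii0)^{-1}$ with a common sign, where the $c_j$ are real affine functions of $\tb$. This product and its $c_j$-derivatives are boundary values of holomorphic functions bounded by powers of $1/|\Im u|$. So integration over $u$ leaves a smooth test function with the same type of bounds, paired with the entire family $\prod\chi_{s_j}(t_j)$.

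\step{Two of them are opposite.}
The poles $\omega_j$ of the block differ by less than $\Delta(R)$, so they all equal one number $\omega$. With $p,j$ running over the singular indices of the block, insert Lagrange's identity
\[
1=\sum_p\prod_{j\ne p}\frac{T_j-\omega}{T_j-T_p},
\]
which is legitimate for large $\sigma_j$. The $p$-th term has the single pole $(T_p-\omega\pm\ii0)^{-1}$, which we integrate out as before. The differences $T_j-T_p$ are $t_j+\dots+t_{p-1}$ for $j<p$, and $-(t_p+\dots+t_{j-1})$ for $j>p$. What remains is thus a polynomial times the tensor product of two distributions $E_r$, one of them with its variables reversed.

\smallskip
Every piece is now expressed through a fixed finite list of meromorphic families, applied to test functions with seminorms $O(e^{-cR+o(R)})$. After the poles are cleared, the sum over the pieces converges locally uniformly. This proves the continuation and allows limits along generic lines to be taken termwise.

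By Lemma \ref{chain}, each family in the list is bounded along such a line. A piece with more than one block carries a further factor $1/\Gamma(s_j)$, and so tends to $0$. The remaining pieces add up to $\langle E_n,\psi^*\rangle$ for a function $\psi^*$ of the stated kind.\qed

\begin{prop}\label{quad}
Let $\K$ be $\Q$ or a real quadratic field. Let $L_j:\R^n\to\R^{d_j}$ $(0\le j\le r)$ be affine maps with coefficients in $\K$, where $r\ge1$ and $L_r(\m)=(1,\m)$. For a Schwartz function $h$ on $\R^{d_0}\times\prod_{j\ge1}S^{d_j-1}$, consider
\[
\sum_{\m}h\Big(L_0\m,\frac{L_1\m}{|L_1\m|},\dots,\frac{L_r\m}{|L_r\m|}\Big)\prod_{j=1}^r|L_j\m|^{-w_j},
\]
where the norms are Euclidean and $\m\in\Z^n$ satisfies $L_j\m\ne0$ for $j\ge1$. This extends to a meromorphic family on $\C^r$.
\end{prop}
\pf{Proposition \ref{quad}}
By Liouville's inequality the sum converges when $\Re w_r$ is large in terms of the other $w_j$. Make all maps linear by adding a variable $m_0$. We adjoin $m_0$ to $L_0$ and restrict it to the value $1$ by a bump function in $h$.

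Choose $\psi\in C_c^\infty(0,\infty)$ with $\int\psi(t)\,dt/t=1$. Then
\[
\phi(X_0,\dots,X_r)=h\Big(X_0,\frac{X_1}{|X_1|},\dots\Big)\prod_{j\ge1}|X_j|^{-w_j}\psi(|X_j|)
\]
is a Schwartz function, entire in $\mathbf w$. With $t_0=1$, our sum is
\[
\int_{(0,\infty)^r}\Theta(\tb)\prod_{j\ge1}t_j^{w_j-1}\,d\tb,\qquad
\Theta(\tb)=\sum_{\m\in\Z^{n+1}}\phi(t_0L_0\m,\dots,t_rL_r\m).
\]
It suffices to treat a sector on which the decreasing order of $t_0,\dots,t_r$ is fixed.

\step{Adapted coordinates.}
Let $F_a$ be the $\K$-span of the components of the first $a$ maps in this order, and let $F_a'$ be its Galois conjugate. Choose a complement $C_{ab}$ of $F_{a-1}\cap F'_b+F_a\cap F'_{b-1}$ in $F_a\cap F_b'$. As for any two flags, $F_a=\bigoplus_{a'\le a}\bigoplus_bC_{a'b}$. We can arrange that $C_{ba}=C_{ab}'$ and that $C_{aa}$ is defined over $\Q$. This gives a basis $(Y_i)$ of linear forms which is adapted to $(F_a)$ and consists of conjugate pairs and rational forms.

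If $Y_i$ first occurs in $F_a$, let $\tau_i$ be the $a$-th largest $t_j$. Then $(t_jL_j\m)_j=A_\rho\big((\tau_iY_i\m)_i\big)$, where $\rho\in[0,1]^r$ lists the ratios of consecutive $t_j$. The matrix $A_\rho$ is polynomial in $\rho$ and has a left inverse polynomial in $\rho$. Hence $\phi\circ A_\rho$ is a Schwartz function depending smoothly on $\rho\in[0,1]^r$.

In the coordinates $Y_i$, the lattice $\Z^{n+1}$ is a finite disjoint union of products of cosets of $M\mathcal O_\K$ in $\K$ and of $M\Z$ in $\Q$, for some $M$. So $\Theta$ is a finite sum of tensor products of Dirac combs, applied to $\phi\circ A_\rho$.

\step{The combs.}
A conjugate pair gives a comb $\mathcal D$ on the points $(\tau\mu,\tau'\mu')$, with $\mu$ in a coset. Put $\lambda=\tau\tau'$. Let $\varepsilon>1$ be a totally positive unit fixing all the cosets. For fixed $\lambda$, the comb is periodic in $\log\tau$ with period $\log\varepsilon$.

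Non-zero points of the lattices involved have length $\gg\lambda^{1/2}$, because non-zero norms are bounded below. In the dual lattices they have length $\gg\lambda^{-1/2}$. Consequently, as $\lambda\to\infty$, the comb $\mathcal D$ differs from its term $\mu=0$ (if present) by $O(\lambda^{-A})$ for every $A$. By Poisson summation, as $\lambda\to0$, $\lambda\mathcal D$ differs from a fixed multiple of Lebesgue measure by $O(\lambda^A)$. The same holds for all derivatives in the parameters.

Thus, as tempered distributions, $\mathcal D$ is smooth in $(1/\lambda,\log\tau)\in[0,1]\times\R$, and $\lambda\mathcal D$ is smooth in $(\lambda,\log\tau)\in[0,1]\times\R$. A rational form behaves in the same way, with $\lambda=\tau$ and no periodic variable.

\step{Conclusion.}
In the coordinates $\log t_j$, cut the sector along the hyperplanes $\lambda=1$ and divide it into rational simplicial cones. Parametrize each cone by $\mathbf v\in(0,1]^r$, so that the $t_j$ are monomials in $\mathbf v$ with integer exponents. Every monomial in $\tb$ bounded on the cone then has non-negative exponents in $\mathbf v$. The integral over the cone becomes
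\[
\int_{(0,1]^r}F(\mathbf v,\log\mathbf v)\prod_iv_i^{\ell_i(\mathbf w)-1}\,d\mathbf v .
\]
Here the $\ell_i$ are independent affine forms, and $F$ is smooth on $[0,1]^r\times(\R/\Z\log\varepsilon)^r$ and depends continuously and linearly on $\phi$. (If $\K=\Q$, any $\varepsilon>1$ will do.) Expand $F$ by Taylor's formula in each $v_i$, and use, for periodic $P$,
\[
\int_0^1v^{\ell-1}P(\log v)\,dv=\frac1{1-\varepsilon^{-\ell}}\int_{1/\varepsilon}^1v^{\ell-1}P(\log v)\,dv .
\]
This gives a meromorphic family.\qed

\begin{coro}\label{head}
Let $b_i\in\partial\HH$, and let {\rm(Q)} hold for the critical indices $j\le i$. Then
\[
\sum_{m_1,\dots,m_i\ge0}\phi(x_i)\prod_{j\le i}x_j^{-s_j}
\]
extends to a meromorphic family on the Schwartz functions $\phi$ of $\HH$. So does the same series with $s_i=0$.
\end{coro}
\pf{Corollary \ref{head}}
If $[1,i]$ contains no opposite pair, then $|x_i|\gg1+m_1+\dots+m_i$ and the series is entire. Otherwise the $\gamma_l\in\partial\HH$ with $l\le i$, and the $b_j$ with $j\le i$ critical, lie in one set $c\K$. Here $\K=\Q$ if $i$ is not critical.

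Let $y_j^0$ be the part of $y_j$ that comes from the $\gamma_l\in\partial\HH$, and let $\m^{(j)}$ list the other $m_l$ with $l\le j$. Put
\[
L_j=\big((y_j^0+b_j)/c,\ \m^{(j)}\big)\ \text{ if $j$ is critical},\qquad
L_j=\big(y_j^0/c,\ \m^{(j)},\ 1\big)\ \text{ otherwise}.
\]
Then $x_j$ is a real-linear function of $L_j$, and $|x_j|\asymp|L_j|$ on $\N_0^i$. On this set, therefore, $x_j^{-s_j}$ is $|L_j|^{-s_j}$ times a smooth function of $L_j/|L_j|$, and $\phi(x_i)$ is a Schwartz function of $L_0:=L_i$. (Extend $\phi$ to $\C$ by a continuous extension operator, and use conical cut-offs.)

Adjoin the maps $m_l+\frac12$, whose signs impose $m_l\ge0$, and the map $(1,\m)$. Apply Proposition \ref{quad}. The subspace on which the added exponents vanish meets the interior of the convex domain of absolute convergence, also if we require $s_i=0$. The restriction to it is therefore an iterated constant Laurent coefficient, which is again a meromorphic family.\qed

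\section{A converse theorem for double series of Hecke type}

Let $\alpha$ be irrational. Its {\it type} $\tau\ge1$ is the supremum of the $t$ for which $\|k\alpha\|<k^{-t}$ infinitely often. We assume $\tau<\infty$. Write $\delta=k\alpha-l$, with $\arg\delta\in\{0,\pi\}$, and for real $\beta$ put
\[
D_\beta(w,z)=\sum_{k\ge1}\sum_{l\in\Z}\ee(k\beta)\,k^{-w}\delta^{-z}.
\]
The number $0$ and the numbers $\delta$ with $Y\le k<2Y$ are spaced at least $\mu(Y)=\min_{1\le k\le2Y}\|k\alpha\|$ apart. Hence
\begin{equation}\label{spacing}
\sum_{Y\le k<2Y}\sum_l|\delta|^{-\sigma}\ll\mu(Y)^{-\sigma}\qquad(\sigma>1),
\end{equation}
and $D_\beta$ converges absolutely for $\Re z>1$, $\Re w>\tau\Re z$.

Let $(c_\nu)$ be a countable family of holomorphic functions on a polydisc $U$ (possibly a point), with $\sum\sup|c_\nu|<\infty$. Call it {\it independent} if $\sum a_\nu c_\nu=0$ with bounded $a_\nu$ implies that all $a_\nu=0$.

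\begin{prop}\label{rigid}
Let $(c_\nu)$ be non-empty and independent, and let $z_0$ be large in terms of $\tau$. If $D=\sum_\nu c_\nu D_{\beta_\nu}$ continues meromorphically to a neighbourhood of $\{(\tau z_0,z_0)\}\times U$, then $\alpha$ is quadratic and every $\beta_\nu$ lies in $\Q(\alpha)$.
\end{prop}
\pf{Proposition \ref{rigid}}
Put $A(k)=\sum c_\nu\ee(k\beta_\nu)$. A polar set has real codimension two. So after shrinking $U$, we may assume that $D$ is holomorphic near $\{(w_1,z_1)\}\times U$, where $\Re w_1=\tau\Re z_1$ and $z_1$ is close to $z_0$.

\step{Step 1: $\tau=1$.}
Suppose $\tau>1$ and put $\tau'=(1+\tau)/2$. List the primitive pairs $(k_j,l_j)$ with $k_j$ large and $|\delta_j|<k_j^{-\tau'}$. The other primitive pairs and their multiples give a function holomorphic for $\Re w>\tau'\Re z+1$, hence near $(w_1,z_1)$. On the line $w+z=v:=w_1+z_1$ the rest of $D$ is
\[
f(w)=\sum_ja_je^{-\lambda_jw},\qquad \lambda_j=\log k_j-\log\delta_j,\qquad a_j=\delta_j^{-v}\sum_{r\ge1}A(rk_j)r^{-v}.
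\]
From $|k_j\delta_{j+1}-k_{j+1}\delta_j|\ge1$ we get $k_{j+1}\ge1/(2|\delta_j|)$. So $|\lambda_{j+1}/\lambda_j|$ exceeds a constant greater than $1$.

The operators $\prod_{i\ne j}(1+\lambda_i^{-1}\partial_w)$ have a common majorant of exponential type zero. By Cauchy's estimates, their values on $f$ are holomorphic near $w_1$ and bounded there uniformly in $j$. These values are $a_je^{-\lambda_jw}\prod_{i\ne j}(1-\lambda_j/\lambda_i)$, and the products are bounded away from $0$. Thus the terms $a_je^{-\lambda_jw}$ are bounded at some point with $\Re w<\tau\Re z$.

Take a subsequence on which $|\delta_j|=k_j^{-\tau+o(1)}$ and each $\ee(k_j\beta_\nu)$ tends to some $\omega_\nu$. Then $a_j\delta_j^v\to\sum_\nu c_\nu\sum_r\omega_\nu^rr^{-v}$. The inner sums are non-zero since $\Re v\ge2$, so the limit is non-zero at some point of $U$. At that point the terms are unbounded, a contradiction.

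\step{Step 2: $\alpha$ is badly approximable.}
Now $D(z+\xi,z)$ is holomorphic for $z$ near $z_1$ and $\xi$ near a segment $\ii I$. Let $\mathcal T$ be the set of functions $\phi(x)=\int\psi(t)x^{-\ii t}dt$ with $\psi\in C_c^\infty(I)$. They decay rapidly in $\log x$. Integration by parts in $\int\psi(t)X^{\ii t}D(z+a+\ii t,z)\,dt$ gives
\begin{equation}\label{gap}
\sum_{k,l}A(k)(k\delta)^{-z}k^{-a}\phi(k/X)\longrightarrow0\qquad(X\to\infty,\ \phi\in\mathcal T),
\end{equation}
uniformly for small $a>0$.

Suppose $\inf k|\delta|=0$. Fix $z$, put $\sigma=\Re z$, and let $(k,\delta)=(X,\delta^*)$ maximize $(k|\delta|)^{-\sigma}k^{-a}$. The maximum exists because $\tau=1$, and it is attained at a primitive pair. As $a\to0$ it tends to infinity, while $X\to\infty$ and $X\delta^*\to0$. Divide \eqref{gap} by $(X\delta^*)^{-z}X^{-a}$.

Maximality gives $\mu(Y)\ge|\delta^*|(X/2Y)^{1+a/\sigma}$. So by \eqref{spacing}, the absolute values of the terms in each dyadic range of $k$, without the factor $\phi$, now add up to $O(1)$. In a range $k\asymp X$, a pair not proportional to $(X,\delta^*)$ satisfies $|X\delta-k\delta^*|\ge1$. Hence $|\delta/\delta^*|\to\infty$ uniformly for these pairs, and by the spacing their total contribution tends to $0$.

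Only the multiples of $(X,\delta^*)$ survive. Along a subsequence with $\ee(X\beta_\nu)\to\omega_\nu$ we obtain
\[
\sum_{r\ge1}r^{-2z}\phi(r)\sum_\nu c_\nu\omega_\nu^r=0\qquad(\phi\in\mathcal T).
\]
So the Dirichlet series with coefficients $\sum_\nu c_\nu\omega_\nu^r$ vanishes on a segment. Its first coefficient is then zero on $U$, contrary to independence.

\step{Step 3: $\alpha$ is quadratic.}
By Step 2 and \eqref{spacing}, \eqref{gap} holds with $a=0$. The lattices $\Lambda_X=\{(k/X,X\delta):k,l\in\Z\}$, $X\ge1$, form a relatively compact set. Consider any sequence $X\to\infty$ along which $\Lambda_X\to\Lambda$ and the characters $\ee(k\beta_\nu)$ tend to characters $\omega_\nu$ of $\Lambda$. Non-zero points of $\Lambda$ satisfy $|xy|\gg1$. Dominated convergence and independence give, for every $\nu$,
\[
\sum_{(x,y)\in\Lambda,\ x>0}\omega_\nu(x,y)(xy)^{-z}\phi(x)=0,
\]
first near $z_1$ and then for $\Re z>1$. As $\Im z\to-\infty$, the part with $y<0$ tends to $0$. The part with $y>0$ is almost periodic, so both parts vanish identically. Comparing coefficients,
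\begin{equation}\label{hyperbola}
\sum_{(x,y)\in\Lambda,\ x>0,\ xy=N}\omega_\nu(x,y)\phi(x)=0\qquad(N\in\R,\ \phi\in\mathcal T).
\end{equation}
A non-empty finite sum cannot have this property. So $xy$ takes some value $N\ne0$ at three pairwise non-proportional points of $\Lambda$, and $xy/N$ is a rational quadratic form on $\Lambda$.

Let $a_j$ now denote the partial quotients of $\alpha$, which are bounded. Let $(a_i^*)_{i\in\Z}$ be any limit of their shifts. Let $X$ run through the corresponding denominators of convergents, and use two consecutive convergents as a basis. The limit form is then proportional to
\[
\big(m+[0;a_0^*,a_{-1}^*,\dots]\,m'\big)\big(m-[a_1^*;a_2^*,\dots]\,m'\big).
\]
Its two roots are conjugate quadratic irrationals, so $(a_i^*)_{i\le0}$ determines $a_1^*$. By compactness there is an $L$ such that $a_{j-L},\dots,a_j$ determine $a_{j+1}$ for all large $j$. Hence $(a_j)$ is eventually periodic.

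\step{Step 4: $\beta=\beta_\nu$ lies in $\Q(\alpha)$.}
Denote conjugates by primes and put
\begin{equation}\label{lattice}
x=\frac{\delta'}{\alpha'-\alpha}=k-\frac{\delta}{\alpha-\alpha'},\qquad
\Lambda=\{(x,\delta):k,l\in\Z\},\qquad g(x,\delta)=(\varepsilon x,\delta/\varepsilon),
\end{equation}
where $\varepsilon>1$ is a totally positive unit with $g\Lambda=\Lambda$. Then $\Lambda_{\varepsilon^j}\to\Lambda$. Let $\omega^0$ be the character $\ee(k\beta)$ of $\Lambda$, and let $\Omega$ be the set of limit points of $\omega^0\circ g^j$ as $j\to\infty$. It is compact and invariant, and \eqref{hyperbola} holds for each of its elements.

Suppose that $\omega$ and $\omega\cdot\ee(\rho x)$ both lie in $\Omega$, with $\rho$ real. The series $\sum_{x\delta=N,\,x>0}\omega(x,\delta)(1-\ee(\rho x))x^{-\xi}$ converges absolutely for $0<\Re\xi<1$. By \eqref{hyperbola} its distributional boundary value on $\ii I$ is zero, so it vanishes identically. Thus $\ee(\rho x)=1$ on $\Lambda$, and $\rho=0$.

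Two characters that stay sufficiently close under all $g^{-j}$, $j\ge0$, differ by such a factor $\ee(\rho x)$. So $g^{-1}$ is positively expansive on $\Omega$. A compact metric space with a positively expansive homeomorphism is finite (Schwartzman's theorem; see \cite{CK}). The points of $\Omega$ are therefore periodic under $g$, and hence have finite order, dividing some $M$.

Then $(\omega^0)^M\circ g^j\to1$, which forces $(\omega^0)^M=\ee(\rho\delta)$ for a real $\rho$. This says that $\ee(M\beta k)=\ee(\rho(k\alpha-l))$ for all $k,l$. Hence $\rho\in\Z$ and $M\beta\in\Z\alpha+\Z$.\qed

\medskip
We also need the first pole in the quadratic case. For $\beta=u+v\alpha$ with $u,v\in\Q$, let $\omega_\beta$ be the character $\ee(uk+vl)$ of the lattice \eqref{lattice}. Choose $\varepsilon$ so that $g$ fixes $\omega_\beta$, and put
\[
\mathcal L_\beta(z)=\sum\omega_\beta(x,\delta)(x\delta)^{-z}\qquad(\Re z>1),
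\]
where the sum is over the $g$-orbits in $\Lambda$ with $x>0$.

\begin{lemma}\label{residue}
Near any point with $w=z$ and $\Re z>1$, the function
\[
D_\beta(w,z)-\frac{\mathcal L_\beta(z)}{(w-z)\log\varepsilon}
\]
is holomorphic, and for fixed $\varepsilon$ it is $O(1+|v|)$. Moreover $\mathcal L_\beta(M)\ne0$ for infinitely many integers $M\ge2$.
\end{lemma}
\pf{Lemma \ref{residue}}
The terms with $|\delta|\ge1$ converge for $\Re w>1$. In the others, replace $k$ by $x$ and $\ee(k\beta)=\omega_\beta\,\ee(v\delta)$ by $\omega_\beta$. Apart from finitely many terms, the relative error is $O((1+|v|)|\delta|)$, so the errors converge for $\Re w>\max(1,\Re z-1)$. Summing along orbits leaves
\[
(1-\varepsilon^{z-w})^{-1}\sum_{x>0,\ 1/\varepsilon\le|\delta|<1}\omega_\beta\,x^{-w}\delta^{-z},
\]
which proves the first assertion.

Suppose that $\mathcal L_\beta(M)=0$ for all large $M$. Then $\omega_\beta$ sums to zero over the orbits with any given value of $x\delta$. Let $\mathcal N$ be an integral quadratic form on $\Lambda$ proportional to $x\delta$, with discriminant $\Delta$. Let $f$ be the order of $\omega_\beta$ and put $F=\Delta^2f$. Summing over a growing fundamental sector for $g$ shows that the Gauss sum of $\omega_\beta\,\ee(\mathcal N/F)$ over $\Lambda/F\Lambda$ vanishes.

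Its squared modulus is $F^2$ times the sum of the same function over the radical, modulo $F$, of the bilinear form of $\mathcal N$. This radical lies in $\Delta f\Lambda$, where the function equals $1$. This is a contradiction.\qed

\section{Completion of the proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Sufficiency in both theorems}

Take $\HH=\{\Re x\ge0\}$ and assume (L) and (Q). Let $P=\{j:\Re b_j=0\}$, and let $\eta\in C_c^\infty(\R)$ equal $1$ near $0$. Write
\[
x^{-s}=\int\chi_s(t)\eta(t)e^{-tx}dt+g_s(x).
\]
The integral is entire in $s$ and $x$. By integration by parts, $g_s$ and its derivatives decay rapidly as $x\to\infty$ in $\HH$. So $g_s(x)=x^{-s}\phi(x)+\phi_s(x)$, where $\phi,\phi_s$ are Schwartz functions on $\HH$ and $\phi_s$ is entire in $s$.

Split $x_j^{-s_j}$ in this way for $j\in P$, and group the terms by the last index $i$ at which $g$ is chosen. We obtain
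\begin{equation}\label{glue}
\zeta_n(\s)=\sum_{i\in P\cup\{0\}}I_i\Big(s_{i+1},\dots,s_n;\ \Psi_i(T_{i+1})\prod_{j>i}e^{-b_jt_j}\prod_{j>i,\,j\in P}\eta(t_j)\Big).
\end{equation}
Here $I_i$ is the functional of Proposition \ref{boxes} for $\gamma_{i+1},\dots,\gamma_n$, a term with $i=n$ means $\Psi_n(0)$, and
\[
\Psi_0=1,\qquad\Psi_i(T)=\sum_{m_1,\dots,m_i}e^{-Ty_i}g_{s_i}(x_i)\prod_{j<i}x_j^{-s_j}.
\]
By Corollary \ref{head}, $\Psi_i(T)$ continues with linear poles independent of $T\ge0$. After they are cleared, it is smooth in $T$ with derivatives of polynomial growth. Proposition \ref{boxes} now shows that $\zeta_n$ continues with linear poles.

Next assume (b). If $P=\emptyset$, then \eqref{formula} follows for generic $\thb$ from Proposition \ref{boxes} and Lemma \ref{chain}, because
\[
\prod_j\frac{T_je^{-b_jt_j}}{1-e^{-\gamma_jT_j}}
=\prod_j\sum_{k\ge0}\frac{(-1)^k\gamma_j^{k-1}}{k!}B_k\Big(\frac{b_j-b_{j-1}}{\gamma_j}\Big)T_j^k .
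\]
In general, replace each $b_j$ by $b_j+a$ with $0\le a\le1$, keeping the set $P$ and the maps $L_j$ of Corollary \ref{head}. No index is critical, so $|x_j+a|\ge|x_j|\gg1$, and we may cut off the singularity of $g_s$. All test functions behind \eqref{glue} then depend continuously on $a$, and the denominators do not depend on $a$. So the Laurent coefficients along a generic line are continuous in $a$, and \eqref{formula} passes to $a=0$. Lemma \ref{lines} gives the last assertion of Theorem \ref{T1}.\qed

\subsection{Necessity in Theorem \ref{T2}}\label{nec}

Take $\HH=\{\Im x\ge0\}$ with $0\le\arg x\le\pi$, and let $\zeta_n$ be meromorphic on $\C^n$. By \eqref{hurwitz} and induction, (L) and (Q) hold for the indices in $[1,n-1]$. If $b_n$ is real and $n$ is not critical, there is nothing more to prove. Two cases remain.
\begin{itemize}
\item[(A)] $n$ is critical. Call a pair {\it bad} if it is opposite with irrational ratio. We must prove (Q) for $n$, which implies (L).
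\item[(B)] $\Im b_n>0$. Call a pair {\it bad} if it is opposite with exponentially Liouville ratio. We assume that there is one and seek a contradiction.
\end{itemize}
Choose a bad pair $(p,q)$ with $p$ maximal and then $q$ minimal. In case (B), $q=n$. After a scaling, and if necessary the reflection $x\mapsto-\bar x$, we have $\gamma_q=-1$ and $\gamma_p>0$.

Use $S=s_p+\dots+s_{q-1}$ as a coordinate in place of $s_p$. Given a large $Z$, we choose a region in the following order.
\begin{itemize}
\item The variable $s_n$ ranges over a bounded domain avoiding $1$ and joining $2$ to the values required below.
\item The variables $s_{n-1},\dots,s_{p+1}$ range over small discs, successively far enough to the right.
\item The variable $S$ ranges over a neighbourhood of a rectangle $-Z\le\Re S\le Z'$, $|\Im S|\le Z$, with $Z'$ large.
\item The variables $s_{p-1},\dots,s_1$ range over small discs, successively far enough to the right.
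\end{itemize}
This region is connected and meets the domain of convergence. By \eqref{conv}, the last choice makes any fixed polynomial growth in $m_1,\dots,m_{p-1}$ harmless. Identities are first obtained for large $\Re S$.

\step{Step 1: Removal of the earlier small denominators.}
Let $\eta\in C_c^\infty(\C)$ equal $1$ near $0$ and be supported in $|x|<c_0/3$. We take $c_0\le1$ smaller than all non-zero $\Im\gamma_j$ and $\Im b_j$, and than all $|x_j|$ with $j$ not critical. In case (A) we also take it smaller than the moduli of the non-zero real values of $x_n-x_j$, for $p\le j<n$ with $b_j$ real. This is possible because $(p,n]$ contains no bad pair.

For $p\le j<n$ put $g_j(x)=(1-\eta(x))x^{-s_j}$ and
\[
W_n=H,\qquad V_j(y)=g_j(y+b_j)W_{j+1}(y),\qquad W_j(y)=\sum_{m\ge0}V_j(y+\gamma_jm).
\]
Let $\widetilde\zeta=\sum W_p(y_{p-1})\prod_{i<p}x_i^{-s_i}$. Then $\zeta_n-\widetilde\zeta$ is the sum, over the critical $j\in[p,n)$, of
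\[
\sum_{m_1,\dots,m_j}\eta(x_j)W_{j+1}(y_j)\prod_{i\le j}x_i^{-s_i}.
\]
We have
\begin{equation}\label{Hsplit}
H(y_{n-1})=H^{\rm sm}(y_{n-1})+\sum_{m_n}\eta(x_n)x_n^{-s_n},
\end{equation}
where $H^{\rm sm}$ is smooth and all its derivatives are $O((1+|y|)^C)$ with one exponent $C$. By the choice of $c_0$, it follows that $\eta(x_j)W_{j+1}(y_j)=\phi_1(x_j)+x_j^{-s_n}\phi_2(x_j)$ with $\phi_1,\phi_2\in C_c^\infty$. By Corollary \ref{head}, $\widetilde\zeta$ is meromorphic in our region. From now on $\sigma_n<-1$.

\step{Step 2: Reversal of the negative directions.}
Choose $\kappa$ with $|\kappa|=1$ and $-\pi/2<\arg\kappa<0$ such that $\Re(\kappa\gamma_i)>0$ for all non-real $\gamma_i$. Choose $m_p^0\ll1+m_1+\dots+m_{p-1}$ such that $\Re\kappa(y_{p-1}+\gamma_pm_p^0+b_i)\ge1$ for all $i$. The terms of $\widetilde\zeta$ with $m_p<m_p^0$ give a holomorphic function, which we discard.

Put $V_n(y)=(y+b_n)^{-s_n}$. For $\gamma_j<0$ write
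\[
W_j(y)=P_j(y)-\sum_{m\le-1}V_j(y+\gamma_jm),\qquad P_j(y)=\sum_{m\in\Z}V_j(y+\gamma_jm).
\]
For $j=q=n$ this is meant by continuation in $s_n$, and Lipschitz's formula reads
\begin{equation}\label{lipschitz}
P_n(y)=\frac{(-2\pi\ii)^{s_n}}{\Gamma(s_n)}\sum_{k\ge1}k^{s_n-1}\ee(k(y+b_n)).
\end{equation}
Apply this at the first $j\in(p,q]$ with $\gamma_j<0$, then at the next such $j$ inside the reversed sum, and so on up to $q$.

Consider the term in which every sum has been reversed. If $q<n$, it converges absolutely: up to harmless factors its terms are $\ll|x_p|^Z|x_q|^{C-\sigma_q}$, and $|x_q|\gg|m_p|+\dots+|m_q|$. If $q=n$, it is meromorphic by Lemma \ref{twist}(1).

Now consider the term containing $P_j$. Let $\h$ consist of the $m_i$ with $i<p$, and the $m_i$ with $p<i<j$ and $\gamma_i\notin\R$. Let $y_\h$ be $\gamma_pm_p^0$ plus the sum of the corresponding $\gamma_im_i$. For real $u$ expand
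\[
P_j(y_\h+u)=\sum_{\omega\in\Z/\gamma_j}\widehat P_j(\omega;\h)\,\ee(\omega u).
\]
The term becomes
\begin{equation}\label{term}
\kappa^{s_p+\dots+s_{j-1}}\sum_\omega\sum_\h\widehat P_j(\omega;\h)\,\Phi(s_p,\dots,s_{j-1};\xi)\prod_{i<p}x_i^{-s_i}.
\end{equation}
Here $\Phi$ has coefficients $\kappa\gamma_i$ and shifts $O(1+|\h|)$, with $\xi_i=\ee(\omega\gamma_i)$ for real $\gamma_i$ and $\xi_i=0$ otherwise.

\step{Step 3: The Fourier coefficients.}
For $j<n$, $V_j$ is holomorphic and $O((1+|y|)^{-2})$ in $\Im y>c_0/3$. If no $b_l$ with $l\ge j$ is real, the same holds in $\Im y>-c_0/3$. So in that situation, and also whenever $\Im y_\h>0$, the coefficient $\widehat P_j(\omega;\h)$ vanishes for $\omega\le0$ and is $\ll e^{-c\omega(1+\Im y_\h)}$ for $\omega>0$. For $j=n$ this follows from \eqref{lipschitz}.

Suppose instead that $y_\h$ and some $b_l$ with $l\ge j$ are real. In case (B), $V_j$ is smooth with integrable derivatives, so $\widehat P_j$ decays faster than any power of $\omega$. In case (A), use \eqref{Hsplit} and the Fourier transform of $x^{-s_n}$ times a test function. For $\omega\neq0$ they give
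\begin{equation}\label{fourier}
\widehat P_j(\omega;\h)=\frac{(-2\pi\ii)^{s_n}\omega_+^{s_n-1}}{|\gamma_j|\Gamma(s_n)}
\sum\ee\Big(\omega\Big(y_\h+b_n+\sum_{i>j}\gamma_im_i\Big)\Big)\prod_{j\le l<n}(x_l-x_n)^{-s_l}+O(|\omega|^{\sigma_n-2}).
\end{equation}
The sum is over the $(m_i)_{i>j}$ such that $m_i=0$ for non-real $\gamma_i$ and no $x_l-x_n$ vanishes.

Let $j<q$. Apply Lemma \ref{twist}(2) if $\xi_p\ne1$. If $\xi_p=1$, apply Lemma \ref{twist}(1); then $\omega\in\Z/\gamma_p\cap\Z/\gamma_j$, and each real $\gamma_i$ is opposite to $\gamma_p$ or to $\gamma_j$. In both situations the quantities $|1-\xi_i|^{-1}$ that occur come from opposite pairs that are not bad. They are $O(1)$ in case (A) and $e^{o(|\omega|)}$ in case (B). In case (B) they are $O(1+|\omega|)$ if some $b_l$ with $l\ge j$ is real, by the induction hypothesis. Thus \eqref{term} is meromorphic for $j<q$. So is the term with $j=q$ and $\omega=0$.

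Let $F_k$ be the term $\omega=k$ of \eqref{term} for $j=q$. We have shown that $F=\sum_{k\ne0}F_k$ continues meromorphically. By Lemma \ref{twist}(2), each $F_k$ is holomorphic and
\begin{equation}\label{crude}
F_k\ll\|k\gamma_p\|^{-\max(0,\,n-\Re S)}\cdot
\begin{cases}|k|^{\sigma_n-1}&\text{in case (A)},\\ e^{-c|k|}&\text{in case (B)}.\end{cases}
\end{equation}

\step{Step 4: The main term of $F_k$.}
Let $l$ be the integer nearest to $k\gamma_p$, and suppose that $\delta_k=k-l/\gamma_p$ is small. In case (B), suppose that $|\delta_k|\le e^{-c'|k|}$ with a fixed $c'>0$. Put
\[
J_1=\{i\in[p,q):l\gamma_i/\gamma_p\in\Z\},\qquad J_0=\{i\in(p,q):k\gamma_i\in\Z\},\qquad d_k=|J_0|+|J_1|.
\]
By the choice of $(p,q)$, we have $\gamma_i<0$ on $J_1\setminus\{p\}$ and $\gamma_i>0$ on $J_0$. An index from each of these sets would give a bad pair, so one of them is empty.

Consider any other $i\in(p,q)$ with $\gamma_i$ real. Either $(i,q)$ or $(p,i)$ is opposite, and that pair is not bad. Hence $|1-\xi_i|\ge\Delta$, where $\Delta\gg1$ in case (A) and $\Delta=e^{-o(|k|)}$ in case (B).

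Apply Lemma \ref{twist}(3) with $\rho=-2\pi\ii\delta_k/\kappa$, together with \eqref{lipschitz} or \eqref{fourier}. Note that $\ee(k\gamma_pm_p^0)=1+O(|\delta_k|m_p^0)$. For $\Re S\le-1$ we obtain
\begin{equation}\label{main}
F_k=R_k\,|k|^{s_n-1}\delta_k^{\,S}\Big(G_k(\s)A(k)+O\big(|k|^{-1}+|\delta_k|\Delta^{-C}\big)\Big),
\end{equation}
where, with $J=J_0\cup J_1$ and $i$ running over $[p,q)$,
\[
R_k=\frac{e^{-2\pi|k|\Im b_n}\,\delta_k^{-d_k}}{\prod_{i\in J}\gamma_i\prod_{i\notin J}(1-\xi_i)},\qquad
G_k=\frac{(-2\pi\ii)^{s_n+S-d_k}\,\Gamma(d_k-S)}{\Gamma(s_n)\,Q(s_p,\dots,s_{q-1})}.
\]
Here $A(k)=0$ for $k<0$, while for $k>0$ we have $A(k)=\sum_\nu c_\nu\ee(k\beta_\nu)$ with
\[
c_\nu=\prod_{i<p}x_i^{-s_i}\prod_{q\le i<n}(x_i-x_n)^{-s_i},\qquad
\beta_\nu=\Re b_n+\sum_{i\notin[p,q]}\gamma_im_i .
\]
The index $\nu$ runs over the tuples $(m_i)_{i\notin[p,q]}$ with $m_i=0$ for non-real $\gamma_i$. Tuples for which some $x_i-x_n$ with $q\le i<n$ vanishes are {\it omitted}.

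The family $(c_\nu)$ is independent. Indeed, by the uniqueness theorem for Dirichlet series, the variables $s_1,\dots,s_{p-1}$ successively separate $m_1,\dots,m_{p-1}$, and then $s_{n-1},\dots,s_q$ separate $m_n,\dots,m_{q+1}$.

\step{Step 5: Case (B) is impossible, and in case (A) $\gamma_p$ has finite type.}
Otherwise there is a sequence of coprime pairs $(k,l)$ with $k\to\infty$ such that $\delta=\delta_k$ satisfies $|\delta|\le e^{-c_1k}$ in case (B), and $\log(1/|\delta|)/\log k\to\infty$ in case (A). Put $X=C_1\log(1/|\delta|)$ in case (B) and $X=|\delta|^{-1/2}$ in case (A). Let
\[
\Sigma_k=\sum_{0<|k'|\le X}F_{k'}.
\]
In this range $\delta_{rk}=r\delta$, and $\|k'\gamma_p\|\ge1/(2k)$ if $k\nmid k'$.

By \eqref{crude}, $\Sigma_k\ll|\delta|^{-n-Z}$ on $|S|\le Z$. On $|S-n-2|\le1$ we have $F-\Sigma_k\ll|\delta|^M$, where $M$ can be made as large as we wish, after $Z$ is fixed, by taking $C_1$ or $-\sigma_n$ large. Fix the other variables, clear the poles of $F$ by a polynomial in $S$, and apply the two-constants theorem. It follows that $\Sigma_k$ is bounded at every point outside the polar set with $|S|\le Z-1$.

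We now evaluate $\Sigma_k$ for $S$ near $2-Z$. The terms with $k\nmid k'$ contribute $O(k^{n+Z})$. Formula \eqref{main} applies to all $k'=rk$, with an error $o(1)$ uniform in $r$.

There is a fixed $r_0$ for which $d_{r_0k}$ has the largest possible value $d$, namely the number of $i\in[p,q)$ with $\gamma_i\in\Q\cup\Q\gamma_p$. We may assume $2r_0k\le X$. The definition of $R_k$ gives $R_{rk}\ll|R_{r_0k}|$ for $|r|\ge2r_0$. Let $R^*=\max_{1\le r\le2r_0}|R_{rk}|$; then $R^*\gg e^{-2\pi k\Im b_n}$.

Pass to a subsequence along which all $R_{rk}/R^*$, all $\ee(k\beta_\nu)$, and the sets $J_0,J_1$ belonging to each $rk$ converge. Then
\[
\frac{\sum_{0<|r|\le X/k}F_{rk}}{R^*k^{s_n-1}\delta^S}\longrightarrow\frac{(-2\pi\ii)^{s_n}}{\Gamma(s_n)}\sum_{r\ge1}a_r\,r^{s_n-1},
\]
where the $a_r$ are holomorphic functions of the variables other than $s_n$. By independence, $a_r$ is not identically zero for some $r\le2r_0$. Choose a point outside the polar set at which the limit is non-zero. There the multiples of $k$ contribute
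\[
\gg e^{-2\pi k\Im b_n}\,k^{\sigma_n-1}|\delta|^{3-Z}.
\]
If $Z$ was chosen large, this grows faster than any power of $k$. So $\Sigma_k$ is unbounded, a contradiction.

\step{Step 6: Conclusion in case (A).}
Let $\tau$ be the type of $\gamma_p$. Every real $\gamma_i$ with $p\le i<q$ lies in $\Q\cup\Q\gamma_p$. There are $k_0,l_0\ge1$ such that $d_k=d$ exactly when $k_0\mid k$ and $l_0\mid l$. Put
\[
\alpha=k_0\gamma_p/l_0,\qquad w=1-s_n,\qquad z=d-S.
\]
Take $w$ near $\tau z_0$, with $z_0$ large and $Z>z_0$. By \eqref{crude}, \eqref{main} and \eqref{spacing}, the series $F$ converges for $\tau\Re z<\Re w$.

Let $z$ be near $z_0$. The errors in \eqref{main}, the terms with $d_k<d$, and the terms with $\delta_k$ not small are all $\ll|k|^{-\Re w}|\delta_k|^{-\Re z}(|k|^{-1}+|\delta_k|)$. By \eqref{spacing},
\begin{equation}\label{model}
F=G(\s)\sum_\nu c_\nu D_{k_0\beta_\nu}(w,z)+\big(\text{a function holomorphic for }\Re w>\tau\Re z-1\big),
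\end{equation}
where $G$ is $\Gamma(z)/(\Gamma(s_n)Q)$ times the exponential of an affine function.

If some tuple is not omitted, Proposition \ref{rigid} shows that $\K=\Q(\gamma_p)$ is quadratic and contains $\beta_\nu$ for all such tuples. An omitted tuple has $x_i=x_n$ for some $i\in[q,n)$. Then $b_i$ is real, so $i$ is critical. By the induction hypothesis $\K$ is again quadratic, and it contains
\[
\beta_\nu=b_i+\sum_{j\le i,\ j\notin[p,q]}\gamma_jm_j.
\]
So $\beta_\nu\in\K$ for every tuple. Hence $b_n$ and all real $\gamma_i$ lie in $\K$. This proves Theorem \ref{T2}.\qed

\subsection{Necessity in Theorem \ref{T1}}

Assume (a). By Theorem \ref{T2}, conditions (L) and (Q) hold and $\zeta_n$ has linear poles. Suppose that there is a critical index.

\step{Reduction to the first critical index.}
For a polynomial $P$ in $x_1,\dots,x_n$, let $\zeta_n(P;\s)=\sum_\m P\prod x_j^{-s_j}$. This is a linear combination of functions $\zeta_n(\s-\Nb)$, and we let $\B_n(P;\thb)$ be the corresponding combination of the expressions \eqref{B}. If $P$ involves only $x_1,\dots,x_{n-1}$, then \eqref{hurwitz} gives
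\[
\zeta_n\big(Px_n^N;(\s',0)\big)=\zeta_{n-1}\big(PH_N(y_{n-1});\s'\big).
\]
The same relation holds between $\B_n$ and $\B_{n-1}$, since it is rational in the parameters and true in the open half-plane.

By Lemma \ref{lines}, we may take $\theta_n=0$ in (a). Hence $\zeta_{n-1}(P;t\thb')\to\B_{n-1}(P;\thb')$ for generic $\thb'$ and all $P$ in the ideal generated by the $H_N(y_{n-1})$. The Bernoulli polynomials $B_1$ and $B_2$ are coprime, so this ideal contains $1$. Thus (a) holds for $\zeta_{n-1}$. We may therefore assume that $n$ is the only critical index.

\step{A residue that cannot vanish.}
We are in case (A) of Section \ref{nec}, with $\tau=1$, $\widetilde\zeta=\zeta_n$, and no omitted tuples. The poles of $\zeta_n-F$ found there lie on hyperplanes $s_i+\dots+s_j\in\Z$. The characters $\omega_{k_0\beta_\nu}$ depend periodically on $\nu$, so one unit $\varepsilon$ serves for all of them. By \eqref{model} and Lemma \ref{residue}, $\zeta_n$ has at most a simple pole on the hyperplane $\mathcal H:w=z$, and
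\[
(w-z)\zeta_n\big|_{\mathcal H}=\frac{G\,Y}{\log\varepsilon},\qquad Y=\sum_\nu c_\nu\,\mathcal L_{k_0\beta_\nu}(z).
\]
This identity continues $Y$ to $\mathcal H$ with linear poles.

By Lemma \ref{residue}, choose an integer $M>d$ such that the periodic function $a(\nu)=\mathcal L_{k_0\beta_\nu}(M)$ is not identically zero. Consider the points $-\Nb\in\mathcal H$ with $N_n=M-1$, $N_p=M-d$, and $N_i=0$ for $p<i<q$. The other $N_i$ are arbitrary.

Write $\zeta_n(\s)-\B_n(\Nb,\s+\Nb)$ as a quotient, as in Lemma \ref{lines}. By (a), the order of its numerator exceeds the degree of its denominator. Since $\B_n$ has no pole on $\mathcal H$, it follows that $GY=O(t^2)$ along generic lines in $\mathcal H$ through $-\Nb$. Along these lines $G$ vanishes to order at most one, so $Y\to0$.

Now put $z=M$ and $s_i=0$ for $p<i<q$. Also put $s_i=0$ when $i<p$ and $\gamma_i\notin\R$, and when $q\le i<n$ and $\gamma_{i+1}\notin\R$. This subspace meets the domain of absolute convergence of $Y$, so by Lemma \ref{lines} the restriction also tends to $0$ along generic lines through all its non-positive integer points. The restriction is a series of the form in Lemma \ref{nonzero} with coefficients $a(\nu)$, if we order the remaining variables as in $m_1,\dots,m_{p-1},m_n,\dots,m_{q+1}$. Hence $a=0$, a contradiction. This proves Theorem \ref{T1}.\qed

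\subsection{Proof of \eqref{example}}

Reverse the sum over $l$ as in Step 2 of Section \ref{nec}. By Lemma \ref{chain}, the reversed series tends to $\B_2((1,1),\thb)$. Two applications of Lipschitz's formula turn the periodic part into
\[
2^{-s_1/2}(-2\pi\ii)^{s_1+s_2-1}\,\frac{\Gamma(1-s_1)}{\Gamma(s_2)}\,D_0(1-s_2,1-s_1),\qquad\alpha=\sqrt2 .
\]
Apply Lemma \ref{residue} with $\varepsilon=3+2\sqrt2$. We have $(x\delta)^2=(\delta\delta')^2/8$, and each non-zero ideal of $\Z[\sqrt2]$ gives two orbits with $x>0$. So $\mathcal L_0(2)=16\,\zeta_{\Q(\sqrt2)}(2)=\pi^4/(3\sqrt2)$. Since $1/\Gamma(-1+t\theta_2)=-t\theta_2+O(t^2)$, formula \eqref{example} follows for generic $\thb$.\qed

\begin{thebibliography}{99}\small
\bibitem{Ag} S. Agmon, Sur les s\'eries de Dirichlet, Ann. Sci. \'Ecole Norm. Sup. 66 (1949), 263--310.
\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, Analytic continuation of multiple zeta-functions and their values at non-positive integers, Acta Arith. 98 (2001), 107--116.
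\bibitem{AO} K. C. Au and K. Onodera, Combinatorics of hyperplane arrangements and Witten zeta function at the origin, arXiv:2609.20740.
\bibitem{BS} J. Breuer and B. Simon, Natural boundaries and spectral theory, Adv. Math. 226 (2011), 4902--4920.
\bibitem{CK} E. M. Coven and M. Keane, Every compact metric space that supports a positively expansive homeomorphism is finite, IMS Lecture Notes Monogr. Ser. 48 (2006), 304--305.
\bibitem{EM} D. Essouabri and K. Matsumoto, Values at non-positive integers of generalized Euler-Zagier multiple zeta-functions, arXiv:1703.07525.
\bibitem{EM2} D. Essouabri and K. Matsumoto, Values of multiple zeta-functions with polynomial denominators at non-positive integers, arXiv:1908.09248.
\bibitem{EMR} D. Essouabri, K. Matsumoto and S. Rutard, Values at non-positive integers of partially twisted multiple zeta-functions II, arXiv:2506.20150.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, Some problems of Diophantine approximation: the analytic character of the sum of a Dirichlet's series considered by Hecke, Abh. Math. Sem. Univ. Hamburg 3 (1924), 57--68.
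\bibitem{He} E. Hecke, \"Uber analytische Funktionen und die Verteilung von Zahlen mod. eins, Abh. Math. Sem. Univ. Hamburg 1 (1922), 54--76.
\bibitem{Hepp} K. Hepp, Proof of the Bogoliubov-Parasiuk theorem on renormalization, Comm. Math. Phys. 2 (1966), 301--326.
\bibitem{KL} O. Knill and J. Lesieutre, Analytic continuation of Dirichlet series with almost periodic coefficients, arXiv:0811.1362.
\bibitem{Ko} Y. Komori, An integral representation of multiple Hurwitz--Lerch zeta functions and generalized multiple Bernoulli numbers, Q. J. Math. 61 (2010), 437--496.
\bibitem{MO} H. Murahara and T. Onozuka, Asymptotic behavior of the Hurwitz-Lerch multiple zeta function at non-positive integer points, arXiv:2111.06072.
\bibitem{On} T. Onozuka, Analytic continuation of multiple zeta-functions and the asymptotic behavior at non-positive integers, Funct. Approx. Comment. Math. 49 (2013), 331--348.
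\bibitem{Ru} S. Rutard, Values and derivative values at nonpositive integers of generalized multiple Hurwitz zeta functions, arXiv:2312.04725.
\end{thebibliography}
\end{document}
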